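# The six-term sequence for smooth generalized crossed products via the Toeplitz coproduct

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gabriel and Grensing proved a Pimsner–Voiculescu sequence for tame smooth generalized crossed products, valid for every half-exact, diffotopy-invariant, stable functor. We give a short proof. The central step is the injectivity of Pimsner's map from the Toeplitz algebra to its ideal. We write down a homomorphism that induces a left inverse, and verify this with the coproduct $S\mapsto S\otimes S$. This step needs no frames and works for every smooth circle action. The only homological result we quote is the long exact sequence of a half-exact functor. In particular, Bott periodicity is deduced rather than assumed.

## 1. Statement and context

### The setting

*Algebra* means a complete locally convex complex algebra with jointly continuous multiplication. Homomorphisms are continuous, $\hat\otimes$ is the completed projective tensor product, and $0\in\mathbb N$. For an algebra $D$:

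- $\Sigma D$ is the algebra of smooth functions $[0,1]\to D$ vanishing to infinite order at both ends.
- $\mathcal KD$ is the algebra of rapidly decreasing $\mathbb N\times\mathbb N$ matrices over $D$, and $\varepsilon\colon D\to\mathcal KD$ is the map $x\mapsto x\otimes e_{00}$.

Let $H$ be a functor from algebras to abelian groups, and write $f_*=H(f)$. We call $H$

- *stable* if every $\varepsilon_*$ is an isomorphism;
- *diffotopy-invariant* if it agrees on the two ends of every smooth path of homomorphisms, that is, of every homomorphism $D\to C^\infty([a,b],D')$;
- *split-exact* if it takes extensions split by a homomorphism to short exact sequences;
- *half-exact* if it takes extensions with a continuous linear section to sequences exact in the middle.

Paths can be reparametrized to be constant near their ends, so requiring flatness at the ends makes no difference.

A *smooth circle action* on an algebra $B$ is an action $\gamma$ of $\mathbb T=\mathbb R/\mathbb Z$ by automorphisms such that $b\mapsto(t\mapsto\gamma_t(b))$ is a continuous map $B\to C^\infty(\mathbb T,B)$. Put
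$$B_n=\{b:\gamma_t(b)=e^{2\pi int}b\text{ for all }t\},\qquad A=B_0 .$$

Call the action *tame* if $B$ is unital and the following data exist. There is a partition of $\mathbb N$ into consecutive finite intervals $I_0=\{0\},I_1,I_2,\dots$, and we write $|i|=m$ for $i\in I_m$. There are elements $u_i\in B_{|i|}$ and $w_i\in B_{-|i|}$, with $u_0=w_0=1$, such that
$$\sum_{i\in I_m}u_iw_i=1\qquad(m\ge0).$$
Finally, $\#I_m$ and $\max_{i\in I_m}\big(p(u_i)+p(w_i)\big)$ grow at most polynomially in $m$, for each continuous seminorm $p$.

Every tame smooth generalized crossed product in the sense of [GG, §6] is of this kind. Take the $u_i$ to be its frame vectors, using the frame $\{1\}$ in degree $0$, and put $w_i=\bar u_i$. We do not need the involution, the generation hypothesis, or the uniform bound on $\#I_m$ assumed there.

### The theorem

Section 3 recalls the Toeplitz extension $0\to C\to T\to B\to0$ and the inclusions $\kappa\colon A\to C$ and $\iota\colon A\to T$. The frame in degree one defines a homomorphism
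$$\lambda\colon A\to\mathcal KA,\qquad \lambda(a)=\sum_{i,j\in I_1}w_iau_j\otimes e_{ij}.$$
For a stable functor, put $\Lambda=\varepsilon_*^{-1}\lambda_*$.

**Theorem.** *Let $B$ carry a tame smooth circle action, and let $H$ be stable and diffotopy-invariant.*

**(a)** *If $H$ is split-exact, then $\kappa_*\colon H(A)\to H(C)$ and $\iota_*\colon H(A)\to H(T)$ are isomorphisms.*

**(b)** *If $H$ is half-exact, there is an exact sequence*
$$\begin{array}{ccccc}
H(A)&\xrightarrow{\ 1-\Lambda\ }&H(A)&\longrightarrow&H(B)\\
\big\uparrow&&&&\big\downarrow\\
H(\Sigma B)&\longleftarrow&H(\Sigma A)&\xleftarrow{\ 1-\Lambda\ }&H(\Sigma A)
\end{array}$$
*whose unlabelled horizontal maps are induced by $A\subset B$.*

Part (b) contains the main theorem of Gabriel and Grensing [GG, §10]. Part (a) gives the two isomorphisms proved in [GG, §§8–9].

### Previous proofs

The sequence goes back to Pimsner and Voiculescu [PV]. Cuntz developed the Toeplitz method for abstract functors [C2] and carried it to locally convex algebras [C3, C4]. Exel [Ex] treated circle actions on C\*-algebras, and Pimsner [Pi] treated C\*-correspondences. After [GG], Gutiérrez and Valqui [GV] followed its method for generalized Weyl algebras, and Lescure [Le] adapted Pimsner's proof to discrete rings. The simplest proof I know of the theorem for tame smooth generalized crossed products is still that of [GG].

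There one constructs a map $q\colon H(T)\to H(C)$ with $q\iota_*=\kappa_*$, and a Morita argument shows that $\kappa_*$ is invertible. The hard step is the injectivity of $q$. For this, [GG, §9] uses:

1. Cuntz's diffotopy into the tensor square of the smooth Toeplitz algebra $\mathcal T$, quoted from [C3];
2. an auxiliary algebra $\bar C\subset B\hat\otimes\mathcal K\hat\otimes\mathcal T$, defined by generators, and a path of quasihomomorphisms into it;
3. a second Morita context, from $\bar C$ to $T$, with a second round of frame estimates.

Bott periodicity is then quoted to close the hexagon.

### What is new

We replace this step by a formula. The algebras $C$ and $T$ consist of series in the monomials $b\,e_{kl}$ and $b\,S^kS^{*l}$ respectively, where $b\in B_{k-l}$. We show that
$$\mu\colon C\to\mathcal KT,\qquad b\,e_{kl}\mapsto(b\,S^kS^{*l})\otimes e_{kl},\qquad\text{satisfies}\qquad \mu_*q=\varepsilon_* .$$
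The coproduct reduces this identity, by pure algebra, to a statement that involves no grading (Proposition 3). That statement is proved by rotating one vector in $\ell^2(\mathbb N)$ (Lemma 2). The algebra $\bar C$, the second Morita context and its estimates, and both quoted results are no longer needed.

The map $q$ is Pimsner's, in Cuntz's language of quasihomomorphisms. Lemma 4 is Cuntz's Morita rotation [C4, Lemma 7.2], written out in our case, and the passage from the Toeplitz algebra to Bott periodicity follows [C2]. The coproduct itself is well known; see for example [AGL]. Transporting a scalar homotopy by a coaction is familiar from K-amenability [C1]. Maps of the form of $\mu$ occur for semigroup C\*-algebras in [CEL, Li], where they are analysed with the Baum–Connes conjecture. I have not seen the argument of Proposition 3 elsewhere.

## 2. Two standard facts

**Additivity.** Homomorphisms $f,g\colon D\to D'$ are *orthogonal* if $f(D)g(D)=g(D)f(D)=0$. If so, and $H$ is split-exact, then $(f+g)_*=f_*+g_*$. Indeed, $f+g$ factors through $D\oplus D$, and $H(D\oplus D)=H(D)\oplus H(D)$.

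**The long exact sequence.** Let $H$ be half-exact and diffotopy-invariant, and put $H_n=H\circ\Sigma^n$ for $n\ge0$. Every linearly split extension $0\to J\to X\to Y\to0$ gives an exact sequence
$$\cdots\to H_1(J)\to H_1(X)\to H_1(Y)\xrightarrow{\partial}H_0(J)\to H_0(X)\to H_0(Y),$$
natural in the extension. This is the usual mapping-cone (Puppe) sequence; see [CT, §4]. It does not involve stability or periodicity. It implies that every $H_n$ is split-exact.

Tensoring with an algebra $D$ preserves split extensions, linearly split extensions and diffotopies, and commutes with $\mathcal K$. So $H(D\hat\otimes-)$ inherits each of our four properties from $H$. This applies to $H_n$, since $\Sigma D=\Sigma\mathbb C\hat\otimes D$.

## 3. The Toeplitz extension

Let $S\delta_n=\delta_{n+1}$ be the shift on $\ell^2(\mathbb N)$. The operators $s_{kl}=S^kS^{*l}$ are linearly independent, and $S^*S=1$ gives
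$$s_{kl}s_{mn}=\begin{cases}s_{k+m-l,\,n}&l\le m,\\ s_{k,\,n+l-m}&l\ge m.\end{cases}\tag{1}$$
The matrix units are $e_{kl}=s_{kl}-s_{k+1,l+1}$.

For an algebra $D$, let $\mathcal TD$ be the space of formal series $\sum x_{kl}s_{kl}$, with $x_{kl}\in D$, for which all the seminorms
$$\sum_{k,l}(1+k+l)^r\,p(x_{kl})$$
are finite. Here $r\in\mathbb N$ and $p$ is a continuous seminorm on $D$. The weight $1+k+l$ is submultiplicative for (1), so $\mathcal TD$ is an algebra. The algebra $\mathcal KD$ has the same description with $e_{kl}$ in place of $s_{kl}$. With $\mathcal T=\mathcal T\mathbb C$ and $\mathcal K=\mathcal K\mathbb C$, we have $\mathcal TD=D\hat\otimes\mathcal T$ and $\mathcal KD=D\hat\otimes\mathcal K$.

We define maps on monomials. Call a linear map $f$ from finite sums of monomials to a complete locally convex space *moderate* if, for each continuous seminorm $p$ on the target, there are $r$ and a continuous seminorm $p'$ such that
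$$p\big(f(b\,s_{kl})\big)\le(1+k+l)^r\,p'(b)\qquad\text{for all }b,k,l.$$
We use the same term with $e_{kl}$ in place of $s_{kl}$, and when the coefficients are restricted to closed subspaces. By the definition of the seminorms, a moderate map extends uniquely to a continuous map on series. Identities between continuous maps, including multiplicativity, can be checked on monomials.

The inclusion $\mathcal KD\to\mathcal TD$ is moderate. It has the moderate left inverse
$$R(b\,s_{kl})=-\sum_{j=1}^{m}b\,e_{k-j,l-j}=b\,(s_{kl}-s_{k-m,l-m}),\qquad m=\min(k,l).$$
Hence $\mathcal KD$ is a closed ideal of $\mathcal TD$. We also need the moderate homomorphisms
$$\sigma\colon\mathcal TD\to\mathcal TD,\quad b\,s_{kl}\mapsto b\,s_{k+1,l+1},\qquad\qquad \chi\colon\mathcal TD\to D,\quad b\,s_{kl}\mapsto b,$$
and the moderate linear map
$$d=\mathrm{id}-\sigma\colon\mathcal TD\to\mathcal KD,\qquad d(b\,s_{kl})=b\,e_{kl}.$$

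Now let $B$ carry any smooth circle action. Define closed subalgebras $C\subset T\subset\mathcal TB$ by
$$T=\Big\{\sum x_{kl}s_{kl}:x_{kl}\in B_{k-l}\Big\},\qquad C=\Big\{\sum x_{kl}e_{kl}:x_{kl}\in B_{k-l}\Big\}.$$
Both are $\sigma$-invariant, and $d(T)\subset C$. Put
$$\pi=\chi|_T,\qquad \iota(a)=a\,s_{00},\qquad\kappa(a)=a\,e_{00}.$$

**Lemma 1.** *The sequence $0\to C\xrightarrow{\rm inc}T\xrightarrow{\pi}B\to0$ is a linearly split extension.*

*Proof.* Let $b_n\in B_n$ be the Fourier coefficients of $t\mapsto\gamma_t(b)$. By smoothness and integration by parts, $b=\sum b_n$ and each $b\mapsto\sum(1+|n|)^rp(b_n)$ is a continuous seminorm. So
$$\rho(b)=\sum_{n\ge0}b_ns_{n0}+\sum_{n>0}b_{-n}s_{0n}$$
is a continuous linear section of $\pi$. On monomials we see that $\pi(C)=0$, $R(T)\subset C$ and $R+\rho\pi=\mathrm{id}_T$. Hence $\ker\pi=C$. ∎

This is the extension used in [GG, §7]. First, for $B=C^\infty(\mathbb T)$ with the translation action and $z(t)=e^{2\pi it}$, the map $s_{kl}\mapsto z^{k-l}s_{kl}$ identifies $\mathcal T$ with $T$. So $\mathcal T=\mathcal K\oplus C^\infty(\mathbb T)$ is the usual smooth Toeplitz algebra. Second, for a tame action,
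$$b\,s_{kl}=\sum_{i\in I_1}(u_iS)(w_ib\,s_{k-1,l})\quad(k\ge1),\qquad b\,s_{kl}=\sum_{i\in I_1}(bu_i\,s_{k,l-1})(w_iS^*)\quad(l\ge1).$$
By induction on $k+l$, $T$ is the closed subalgebra of $B\hat\otimes\mathcal T$ generated by $A\otimes1$, $B_1\otimes S$ and $B_{-1}\otimes S^*$, as in [GG].

## 4. The map $q$ and its left inverse

In this section the smooth circle action is arbitrary, and $H$ is split-exact and diffotopy-invariant.

Let $(X,J)$ be either $(T,C)$ or $(\mathcal TD,\mathcal KD)$. Form the algebra
$$E_X=\{(y,x)\in X\times X:y-x\in J\}$$
and the homomorphisms $\nu\colon J\to E_X$ and $\alpha,\beta\colon X\to E_X$ given by
$$\nu(c)=(c,0),\qquad\alpha(x)=(x,x),\qquad\beta(x)=(\sigma x,x).$$
Then $E_X=\nu(J)\oplus\beta(X)$ as a locally convex space, and
$$\alpha=\nu d+\beta,\qquad \beta(x)\nu(c)=\nu(\sigma(x)c),\qquad \nu(c)\beta(x)=\nu(c\,\sigma(x)).\tag{2}$$
Both $\alpha$ and $\beta$ split the extension $0\to J\to E_X\to X\to0$. So $\nu_*$ is injective, and there is a unique map
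$$q_X\colon H(X)\to H(J)\qquad\text{with}\qquad\nu_*q_X=\alpha_*-\beta_* .$$
We write $q=q_T$.

For $n\ge0$, (2) gives $\alpha\sigma^n\iota=\nu\sigma^n\kappa+\beta\sigma^n\iota$. The two summands are orthogonal, because $e_{nn}s_{n+1,n+1}=s_{n+1,n+1}e_{nn}=0$. By additivity,
$$q\circ(\sigma^n\iota)_*=(\sigma^n\kappa)_* .\tag{3}$$

**Lemma 2.** *For every algebra $D$, we have $q_{\mathcal TD}=(\varepsilon\chi)_*$.*

*Proof.* For $0\le t\le\pi/2$, define an isometry $S_t$ of $\ell^2(\mathbb N)$ by
$$S_t\delta_0=\sin t\;\delta_0+\cos t\;\delta_1,\qquad S_t\delta_n=\delta_{n+1}\quad(n\ge1).$$
Put
$$v_k=S_t^k\delta_0=(\sin t)^k\delta_0+\cos t\sum_{j=1}^k(\sin t)^{k-j}\delta_j .$$
Since $S_t^k$ agrees with $S^k$ on $\delta_0^\perp$, we have
$$S_t^kS_t^{*l}=v_kv_l^*+s_{k+1,l+1}.$$
Define
$$\alpha_t(b\,s_{kl})=\big(b\,S_t^kS_t^{*l},\;b\,s_{kl}\big)=\nu(b\,v_kv_l^*)+\beta(b\,s_{kl}).$$
This is multiplicative, because (1) holds for any isometry.

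The matrix $v_kv_l^*$ is supported in $[0,k]\times[0,l]$. Each entry there is a product of at most $k+l$ sines and cosines, so its $n$-th derivative is bounded by $(1+k+l)^n$. Thus $(\alpha_t)$ is moderate as a map into $C^\infty([0,\pi/2],E_{\mathcal TD})$, and defines a diffotopy.

At $t=0$ we have $v_k=\delta_k$, so $\alpha_0=\alpha$. At $t=\pi/2$ we have $v_k=\delta_0$, so $\alpha_{\pi/2}=\nu\varepsilon\chi+\beta$. This sum is orthogonal, since $e_{00}$ annihilates the image of $\sigma$ on both sides. Hence $\alpha_*-\beta_*=\nu_*(\varepsilon\chi)_*$. ∎

We now come to the main step. Define moderate maps
$$\begin{aligned}
\Delta&\colon T\to\mathcal TT,& b\,s_{kl}&\mapsto(b\,s_{kl})\otimes s_{kl},\\
\mu&\colon C\to\mathcal KT,& b\,e_{kl}&\mapsto(b\,s_{kl})\otimes e_{kl}.
\end{aligned}$$
The coefficient $b\,s_{kl}$ lies in $T$ because $b\in B_{k-l}$. Directly from the formulas,
$$\chi\Delta=\mathrm{id}_T,\qquad \mu d=d\Delta.\tag{4}$$

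**Proposition 3.** *The map $\mu$ is a homomorphism, and $\mu_*q=\varepsilon_*\colon H(T)\to H(\mathcal KT)$. In particular, $q$ is injective if $H$ is stable.*

*Proof.* Write $s_{kl}s_{mn}=s_{k'n'}$, as in (1). Since the $s_{kl}$ form a monoid, $\Delta$ is a homomorphism. The three products
$$e_{kl}\,e_{mn},\qquad\sigma(s_{kl})\,e_{mn},\qquad e_{kl}\,\sigma(s_{mn})$$
equal $e_{k'n'}$ when $l=m$, $l<m$ and $l>m$ respectively, and vanish otherwise. So a nonzero product always has the same index as $s_{kl}s_{mn}$. Therefore, for $c,c'\in C$ and $x\in T$,
$$\mu(cc')=\mu(c)\mu(c'),\qquad\mu(\sigma(x)c)=\sigma(\Delta x)\,\mu(c),\qquad\mu(c\,\sigma(x))=\mu(c)\,\sigma(\Delta x).$$
On the right, $\sigma$ is the endomorphism of $\mathcal TD$ for $D=T$, which leaves coefficients unchanged.

By (2), these identities say that
$$F\colon E_T\to E_{\mathcal TT},\qquad F(\nu c+\beta x)=\nu\mu c+\beta\Delta x$$
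is a homomorphism. It satisfies $F\nu=\nu\mu$ and $F\beta=\beta\Delta$, and by (2) and (4) also $F\alpha=\alpha\Delta$. Hence
$$\nu_*\mu_*q=F_*(\alpha_*-\beta_*)=(\alpha_*-\beta_*)\Delta_*=\nu_*\,q_{\mathcal TT}\,\Delta_* .$$
Cancel $\nu_*$ and apply Lemma 2 with $D=T$:
$$\mu_*q=q_{\mathcal TT}\,\Delta_*=(\varepsilon\chi\Delta)_*=\varepsilon_* .\qquad∎$$

## 5. The ideal

From now on the action is tame. The growth conditions are used only in the next lemma.

**Lemma 4.** *The formula*
$$\theta(b\,e_{kl})=\sum_{i\in I_k,\;j\in I_l}w_ibu_j\otimes e_{ij}$$
*defines a homomorphism $\theta\colon C\to\mathcal KA$. If $H$ is stable and diffotopy-invariant, then $\kappa_*$ is invertible, with inverse $\varepsilon_*^{-1}\theta_*$.*

*Proof.* For $0\le t\le\pi/2$, define elements of $T$ by
$$U_0=W_0=e_{00}+\cos t\,(1-e_{00}),\qquad U_i=\sin t\;u_ie_{|i|,0},\quad W_i=\sin t\;w_ie_{0,|i|}\quad(i\ge1).$$
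For a monomial $c=b\,e_{kl}\in C$, put
$$\Theta_t(c)=\sum_{i,j}W_i\,c\,U_j\otimes e_{ij}\in\mathcal KC .$$

Only $i\in I_0\cup I_k$ and $j\in I_0\cup I_l$ contribute. The number and the size of these indices are polynomially bounded in $k+l$. Each contributing entry is one of
$$b\,e_{kl},\qquad w_ib\,e_{0l},\qquad bu_j\,e_{k0},\qquad w_ibu_j\,e_{00},$$
multiplied by at most two sines or cosines. The growth condition on $u_i,w_i$ and the joint continuity of multiplication now show that $(\Theta_t)$ is moderate as a map into $C^\infty([0,\pi/2],\mathcal KC)$. For the same reasons $\theta$ is moderate.

We have
$$U_0W_0=e_{00}+\cos^2t\,(1-e_{00}),\qquad\sum_{i\in I_m}U_iW_i=\sin^2t\;e_{mm}\quad(m\ge1).$$
So $\sum_icU_iW_i=c$ for each monomial $c$, the sum being finite. Thus $\Theta_t$ is multiplicative. It is a diffotopy from $\Theta_0=\varepsilon$ to $\Theta_{\pi/2}=(\mathcal K\kappa)\theta$, where $\mathcal K\kappa$ is $\kappa$ applied entrywise. Since $\mathcal K\kappa$ is injective, $\theta$ is multiplicative too.

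Put $\tau=\varepsilon_*^{-1}\theta_*$. From $\theta\kappa=\varepsilon$ we get $\tau\kappa_*=1$. From $\varepsilon\kappa=(\mathcal K\kappa)\varepsilon$ and the diffotopy we get
$$\varepsilon_*\kappa_*\tau=(\mathcal K\kappa)_*\theta_*=\varepsilon_* ,$$
so $\kappa_*\tau=1$. ∎

## 6. Proof of the theorem

**Part (a).** By (3), $q\iota_*=\kappa_*$. This map is invertible by Lemma 4, so $q$ is surjective. By Proposition 3, $q$ is injective. Hence $q$ and $\iota_*$ are isomorphisms, and $\iota_*^{-1}=\kappa_*^{-1}q$.

**Part (b), the long sequence.** By Section 2, part (a) applies to every $H_n$. We first identify the map induced by $\mathrm{inc}\colon C\to T$. The sum $\iota=\mathrm{inc}\circ\kappa+\sigma\iota$ is orthogonal, and $\theta\sigma\kappa=\lambda$. So (3) and Lemma 4 give
$$\iota_*^{-1}\,\mathrm{inc}_*\,\kappa_*=\kappa_*^{-1}q\big(\iota_*-(\sigma\iota)_*\big)=1-\kappa_*^{-1}(\sigma\kappa)_*=1-\Lambda .$$
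Also, $\pi\iota$ is the inclusion $A\subset B$. The long exact sequence of the extension in Lemma 1 therefore becomes
$$\begin{aligned}
\cdots\to H_2(A)\to H_2(B)&\to H_1(A)\xrightarrow{1-\Lambda}H_1(A)\to H_1(B)\\
&\to H_0(A)\xrightarrow{1-\Lambda}H_0(A)\to H_0(B).
\end{aligned}\tag{5}$$

**Part (b), periodicity.** It remains to find a natural isomorphism $H_2\cong H_0$. The algebra $C^\infty(\mathbb T)$ is tame, with $u_m=z^m$ and $w_m=z^{-m}$. Apply part (a) to it and to the functors $H_n(D\hat\otimes-)$. They all send the unital inclusion $\mathbb C\to\mathcal T$ to an isomorphism. This inclusion splits $\chi\colon\mathcal T\to\mathbb C$. So, with $\mathcal T_0=\ker\chi$,
$$H_n(D\hat\otimes\mathcal T_0)=0\qquad\text{for all }n\text{ and }D.$$

Let $L=\{f\in C^\infty(\mathbb T):f(0)=0\}$. The extension of Lemma 1 restricts to a linearly split extension $0\to\mathcal K\to\mathcal T_0\to L\to0$. After tensoring with $D$, its connecting map gives isomorphisms
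$$H_1(D\hat\otimes L)\cong H_0(\mathcal KD)\cong H_0(D),$$
natural in $D$.

Finally, the inclusion $\Sigma\mathbb C\subset L$ is a diffotopy equivalence. To see this, choose a smooth $h\colon[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. Precomposition with $x\mapsto(1-t)x+th(x)$, for $0\le t\le1$, is a diffotopy that preserves both algebras. It starts at the identity and ends at a map $L\to\Sigma\mathbb C$. Hence
$$H_2(D)\cong H_1(D\hat\otimes L)\cong H_0(D)$$
naturally in $D$. This identifies the map $H_2(A)\to H_2(B)$ in (5) with $H_0(A)\to H_0(B)$, and so closes (5) into the stated hexagon. ∎

**Remark (why the second Morita context disappears).** Let $V$ be the isometry $\delta_m\otimes\delta_n\mapsto\delta_{m+n}\otimes\delta_n$. Up to the order of the factors, Cuntz's path of isometries is $V^*(S\otimes S_t)V$. It has degree one for the *total* grading of the two factors. The compact operators in the resulting ideal are therefore graded, and frames are needed to remove that grading. Our argument amounts to using $S\otimes S_t$ itself, which has degree one for the grading of the *first factor alone*. The resulting ideal is the ordinary stabilization $\mathcal KT$, to which stability applies directly.
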